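\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\uuu}{\mathsf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cob}{\mathbf{Cob}_2}
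\newcommand{\WS}{\mathbf{WS}_1}
\newcommand{\AMT}{\mathbf{AMT}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\too}{\longrightarrow}
\newcommand{\sll}{/\!\!/}
\newcommand{\ol}{\overline}

\begin{document}

\title[TQFTs from abelianizable groupoids]{TQFTs from abelianizable groupoids via\\ the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks and Mayrand show that every abelianizable quasi-symplectic groupoid determines a topological quantum field theory (TQFT) in the $1$-shifted Weinstein symplectic category. We give a short proof of this theorem in full generality. All of the Frobenius axioms follow from one Mayer--Vietoris sequence, and Morita equivalences enter only as isomorphisms.

The second main theorem of Crooks and Mayrand affinizes these TQFTs. We show that it is false as stated, since the affinized product can fail to be associative. It becomes true, with the same hypotheses, product, and unit, if compositions are computed over the locus where the groupoid is abelianizable. We prove this corrected statement directly, by adding torsors.
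\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Moore and Tachikawa \cite{MT} predict that a complex semisimple group $G$ determines a $2$-dimensional TQFT with values in affine Hamiltonian varieties. The disc should be sent to the product of $G$ and a Kostant slice, and gluing should correspond to Hamiltonian reduction. Ginzburg--Kazhdan \cite{GK} and Bielawski \cite{Bie} construct the parts of these varieties that lie over the regular locus. Braverman--Finkelberg--Nakajima \cite{BFN} use the affine Grassmannian to obtain affine schemes obeying the gluing law in genus zero; see the introduction of \cite{Ara} for a summary. Calaque \cite{Cal} proposes an approach through shifted symplectic geometry \cite{PTVV}, and B\u{a}libanu--Mayrand \cite{BM} give a multiplicative version.

Crooks and Mayrand \cite{CM} replace the cotangent groupoid $T^*G$ with much more general groupoids, and state two main theorems. We reprove the first at full strength. We do not prove the second as stated, because it is false. We give a counterexample and prove a corrected version.

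\subsection{Guiding principle}
Let $\A$ be an abelian symplectic groupoid. The correspondences that make $\A$ a Frobenius object are obtained by tensoring $\A$ with the first cohomology groups of surfaces. Their relations can therefore be proved over $\Z$, before any groupoid is mentioned. This is an elementary, abelian analogue of Calaque's construction of TQFTs from mapping stacks \cite{Cal}.

\subsection{TQFTs in the $1$-shifted Weinstein symplectic category}
Write $\WS$ for the symmetric monoidal category of quasi-symplectic groupoids and $1$-shifted Lagrangian correspondences. A quasi-symplectic groupoid is \emph{abelianizable} if it is symplectically Morita equivalent to an abelian symplectic groupoid. The following is \cite[Main Theorem 1]{CM}. It holds in the smooth and holomorphic settings.

\begin{mtheorem}\label{main1}
An abelianizable quasi-symplectic groupoid $\G$ is a commutative Frobenius object in $\WS$, with product and unit induced by the multiplication and identity section of its abelianization. Hence it determines a TQFT $\Cob\too\WS$.
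\end{mtheorem}

The proof in \cite{CM} checks three families of axioms separately (Lemmas 4.2--4.4) by comparing two kinds of fibre product (Proposition 2.10). It then passes to $\G$ using the Morita transfer theorem of \cite{May} and the Morita invariance of transverse compositions (Lemma 2.7 and Proposition 2.8). The latter rests on a computation with connections and representations up to homotopy. We use none of these results, and take from \cite{CM} only the category in which the theorem is stated.

\subsection{Affinizations}
Let $\G\tto X$ be an affine symplectic groupoid over $\C$. In the algebraic Moore--Tachikawa category $\AMT$ of \cite{CM}, a morphism $\G^m\to\G^n$ is an isomorphism class of affine Hamiltonian $\G^m\times(\G^-)^n$-schemes. The composite of $M:\G^m\to\G^k$ and $N:\G^k\to\G^n$ is the reduction \cite{CM2}
\begin{equation}\label{eq:old}
N\circ M\coloneqq\Spec\C[M\times_{X^k}N]^{\G^k}.
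\end{equation}
Suppose that $\G$ is abelianizable over an open set $U\subseteq X$ whose complement has codimension at least two. We replace $U$ with its saturation, so that it is invariant. The assertion of \cite[Main Theorem 2]{CM} is that the Frobenius structure of $\G|_U$ affinizes to one on $\G$, and so defines a TQFT with respect to \eqref{eq:old}.

The difficulty is that $M\times_{X^k}N$ need not inherit Hartogs' extension property from $X$. Let $M_U\subseteq M$ be the open subscheme on which all moment maps take values in $U$, and set
\begin{equation}\label{eq:new}
N\circ_U M\coloneqq\Spec\C[M_U\times_{X^k}N_U]^{\G^k}.
\end{equation}
In both formulas, the bracket of two invariant functions is computed by extending them locally to $M\times N$.

\begin{mtheorem}\label{main2}
Let $\G$ and $U$ be as above. Each cobordism $\Sigma$ from $m$ circles to $n$ circles determines an affine Hamiltonian $\G^m\times(\G^-)^n$-scheme $F(\Sigma)$, such that the following hold.
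\begin{enumerate}[label=\textup{(\roman*)}]
\item The pairs of pants and the discs are sent to the affinizations of the corresponding structure morphisms of $\G|_U$. The cylinder is sent to the identity $\G$, the twist to the braiding, and disjoint unions to products.
\item One has $F(\Sigma_2\circ\Sigma_1)\cong F(\Sigma_2)\circ_UF(\Sigma_1)$ for all composable cobordisms. Thus the schemes $F(\Sigma)$ form a symmetric monoidal category under $\circ_U$, in which $\G$ is a commutative Frobenius object and $F$ is a TQFT.
\item If each of the three moment maps of the product is flat, then the axioms of a commutative Frobenius object also hold for the original composition \eqref{eq:old}.
\end{enumerate}
\end{mtheorem}

Some correction is unavoidable, even under the strongest hypothesis considered in \cite[Section 5]{CM}. This is the existence of an \emph{admissible Hartogs slice}: a smooth closed subvariety of $X$, contained in $U$, that has abelian isotropy groups and meets every orbit in $U$ once and transversely.

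\begin{mtheorem}\label{main3}
There is an affine symplectic groupoid, with irreducible base and an admissible Hartogs slice, whose affinized product is not associative under \eqref{eq:old}. In particular, \cite[Main Theorem 2]{CM} is false as stated.
\end{mtheorem}

The counterexample says nothing against the case of $T^*G$ with $G$ semisimple. Main Theorem \ref{main2} covers that case for $\circ_U$, but we do not reprove its gluing law for \eqref{eq:old}; for this we refer to \cite{BFN}. We make no claim about finite generation.

\subsection{Organization}
Section \ref{sec:lag} recalls the definition of $\WS$ and shows that Morita equivalences are invertible in it. Main Theorems \ref{main1}, \ref{main2}, and \ref{main3} are proved in Sections \ref{sec:tqft}, \ref{sec:aff}, and \ref{sec:counter}, respectively.

\section{Lagrangian correspondences and Morita equivalences}\label{sec:lag}

We first recall the definitions needed to read Main Theorem \ref{main1}, following \cite{Xu,May,CM}. We then give a criterion for weak equivalence and apply it to Morita equivalences. In this section and the next, everything may be taken smooth or holomorphic.

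\subsection{Notation and conventions}
A Lie groupoid $\G^1\tto\G^0$ has source $\sss$, target $\ttt$, identity section $\uuu$, algebroid $A_\G=\uuu^*\ker\sss_*$, and anchor $\rho$. Its pullback $\pi^*\G$ along a surjective submersion $\pi:N\to\G^0$ has object set $N$, and its arrows $p\to p'$ are the arrows $\pi(p)\to\pi(p')$ of $\G$. A \emph{Morita morphism} is, up to isomorphism, a projection $\pi^*\G\to\G$.

A \emph{quasi-symplectic groupoid} carries a multiplicative $2$-form $\omega$ on $\G^1$ and a closed $3$-form $\phi$ on $\G^0$, with $d\omega=\sss^*\phi-\ttt^*\phi$, $\dim\G^1=2\dim\G^0$, and $\ker\omega\cap\ker\sss_*\cap\ker\ttt_*=0$ along the units. Negating both forms gives $\G^-$. Define $\sigma:A_\G\to T^*\G^0$ by $\sigma(\xi)=\uuu^*i_\xi\omega$. The groupoid is \emph{symplectic} if $\omega$ is non-degenerate and $\phi=0$. In that case the units are Lagrangian, so $\sigma$ is an isomorphism. A groupoid is \emph{abelian} if $\sss=\ttt$ and its isotropy groups are abelian.

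A \emph{$1$-shifted Lagrangian} on $\G$ is a morphism $\lambda:\cL\to\G$ with a $2$-form $\gamma$ on $\cL^0$, such that
\begin{equation}\label{eq:iso}
\lambda^*\omega=\ttt^*\gamma-\sss^*\gamma,\qquad\lambda^*\phi=-d\gamma,
\end{equation}
and $(\rho,\lambda_*)$ maps $A_\cL$ isomorphically onto
\begin{equation}\label{eq:nondeg}
\{(v,\xi)\in T\cL^0\oplus\lambda^*A_\G:\lambda_*v=\rho(\xi),\ i_v\gamma=\lambda^*\sigma(\xi)\}.
\end{equation}
Two of these are \emph{weakly equivalent} if there are Morita morphisms $\psi_i:\mathcal N\to\cL_i$ and a natural transformation $\theta:\lambda_1\psi_1\Rightarrow\lambda_2\psi_2$ with $\theta^*\omega=\psi_2^*\gamma_2-\psi_1^*\gamma_1$.

A \emph{correspondence} from $\G_1$ to $\G_2$ is a $1$-shifted Lagrangian on $\G_1\times\G_2^-$. It is a \emph{symplectic Morita equivalence} if both of its legs are Morita morphisms. Consider correspondences
\[
\G_1\longleftarrow\cL_1\xrightarrow{\ f_1\ }\G_2\xleftarrow{\ f_2\ }\cL_2\too\G_3.
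\]
Their \emph{homotopy fibre product} has objects $(x_1,g,x_2)$, where $g:f_1(x_1)\to f_2(x_2)$ is an arrow of $\G_2$. An arrow to $(x_1',g',x_2')$ is a pair of arrows $l_i:x_i\to x_i'$ with $f_2(l_2)g=g'f_1(l_1)$. It is \emph{transverse} if $f_1\times f_2:\cL_1^0\times\cL_2^0\to\G_2^0\times\G_2^0$ is transverse to $(\sss,\ttt)$. It is then a correspondence from $\G_1$ to $\G_3$, with $2$-form $\gamma_1+\gamma_2-\omega_2$ \cite[Theorem 4.10]{May}.

Morphisms in $\WS$ are chains of correspondences, modulo weak equivalence and the replacement of a transverse pair by its homotopy fibre product \cite[Section 3]{CM}. The tensor product is the Cartesian product. Identities and braidings are the graphs of the identity and swap maps, with $\gamma=0$.

\subsection{A criterion for weak equivalence}
Every composite that we need has the following form.

\begin{lemma}\label{lem:section}
Let $\cP$ and $\cL$ be $1$-shifted Lagrangians on the same quasi-symplectic groupoid. Suppose that $\cP=\pi^*\M$, that $\pi$ has a section, and let $\iota:\M\to\cP$ be the induced morphism. If there is a Morita morphism $\varphi:\M\to\cL$ with $\lambda_\cP\iota=\lambda_\cL\varphi$ and $\iota^*\gamma_\cP=\varphi^*\gamma_\cL$, then $\cL$ and $\cP$ are weakly equivalent.
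\end{lemma}

\begin{proof}
Let $\kappa(p):\iota\pi(p)\to p$ be the arrow of $\cP$ lying over the identity of $\pi(p)$. Then $\theta\coloneqq\lambda_\cP\kappa$ is a natural transformation $\lambda_\cL\varphi\pi\Rightarrow\lambda_\cP$. By \eqref{eq:iso},
\[
\theta^*\omega=\kappa^*(\ttt^*\gamma_\cP-\sss^*\gamma_\cP)=\gamma_\cP-(\varphi\pi)^*\gamma_\cL.
\]
Hence $\psi_1=\varphi\pi$ and $\psi_2=\Id_\cP$ give a weak equivalence.
\end{proof}

For example, the composite of the diagonal of $\G_1$ with a correspondence $\cL$ is the pullback of $\cL$ along $\G_1^1\times_{\G_1^0}\cL^0\to\cL^0$. The units give a section, so the lemma recovers the fact that diagonals are identities.

\subsection{Morita equivalences}

\begin{lemma}\label{lem:morita}
A symplectic Morita equivalence $\G_1\xleftarrow{\varphi}(\cH,\gamma)\xrightarrow{\psi}\G_2$ is an isomorphism in $\WS$.
\end{lemma}

\begin{proof}
Let $\cP$ be its homotopy fibre product over $\G_2$ with the reversed correspondence $(\cH,-\gamma)$. This is transverse because $\psi$ is a submersion on objects. Since $\psi$ is a Morita morphism, the objects of $\cP$ are the arrows of $\cH$, and an arrow $h\to h'$ is a pair $(l,h'lh^{-1})$ with $l:\sss(h)\to\sss(h')$. Thus $\cP=\sss^*\cH$. Along the section $\uuu$ of $\sss$, the map to $\G_1\times\G_1^-$ is $(\varphi,\varphi)$ and the $2$-form is $\gamma-\gamma-\uuu^*\omega_2=0$. By Lemma \ref{lem:section}, $\cP$ is weakly equivalent to the identity of $\G_1$. The other composite is the identity of $\G_2$ by symmetry.
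\end{proof}

\section{TQFTs from abelianizable groupoids}\label{sec:tqft}

We attach a correspondence to each planar surface, prove one gluing law, and deduce Main Theorem \ref{main1}.

\subsection{Commutative Frobenius objects}
A TQFT in a symmetric monoidal category is a symmetric monoidal functor from the cobordism category $\Cob$. By \cite[Section 3.6]{Kock}, it amounts to a \emph{commutative Frobenius object}. This is an object with a product $\mu$, unit $\eta$, coproduct $\delta$, and counit $\epsilon$ that satisfy
\begin{equation}\label{eq:axioms}
\begin{gathered}
\mu(\eta\otimes\Id)=\Id=\mu(\Id\otimes\eta),\qquad\mu\tau=\mu,\qquad\mu(\mu\otimes\Id)=\mu(\Id\otimes\mu),\\
(\Id\otimes\mu)(\delta\otimes\Id)=\delta\mu=(\mu\otimes\Id)(\Id\otimes\delta),
\end{gathered}
\end{equation}
together with the mirror images of the first line for $\delta$ and $\epsilon$. Here $\tau$ is the braiding. In $\Cob$, the morphisms $\mu,\delta$ are pairs of pants and $\eta,\epsilon$ are discs. Call a cobordism \emph{planar} if each of its components has genus zero and non-empty boundary. Each side of each axiom is a connected planar cobordism, written as a composite of at most two planar cobordisms.

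\subsection{The abelian case}
Let $(\A,\omega)$ be an abelian symplectic groupoid over $Y$. We write it additively and use $*$ for fibre products over $Y$. A free abelian group $\Lambda$ of rank $r$ determines a Lie groupoid $\Lambda\otimes\A\cong\A^{*r}$ over $Y$, functorially in $\Lambda$. Cohomology is taken with integer coefficients.

If $\Sigma$ is a connected planar cobordism from $m$ circles to $n$ circles, then restriction to the boundary embeds $H^1(\Sigma)$ in $\Z^m\times\Z^n$, and
\[
\A_\Sigma\coloneqq H^1(\Sigma)\otimes\A=\{(a,b)\in\A^{*m}*\A^{*n}:a_1+\dots+a_m=b_1+\dots+b_n\}.
\]
The right-hand side appears in \cite[Remark 4.6]{CM}. It is a correspondence from $\A^m$ to $\A^n$ with $\gamma=0$. Indeed, \eqref{eq:iso} is the multiplicativity of $\omega$. All anchors vanish and $m+n>0$, so the conditions in \eqref{eq:nondeg} read $v=0$ and $\sigma(\sum\xi_i-\sum\xi_j')=0$. Since $\sigma$ is injective, they describe the algebroid of $\A_\Sigma$.

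For a general planar $\Sigma$, let $\A_\Sigma$ be the product over its components. The cylinder and twist give the identity and braiding. The pairs of pants and discs give the graph of multiplication and the identity section.

\begin{proposition}\label{prop:glue}
If $\Sigma_1$ and $\Sigma_2$ are planar and $\Sigma=\Sigma_2\circ\Sigma_1$ is connected and planar, then $\A_{\Sigma_2}\circ\A_{\Sigma_1}=\A_\Sigma$ in $\WS$.
\end{proposition}

\begin{proof}
Let $C$ be the union of the $k$ glued circles. The map $H^1(\Sigma)\to H^1(\Sigma_1)\oplus H^1(\Sigma_2)$ is injective, because restriction to $\partial\Sigma$ factors through it. Also $H^2(\Sigma)=0$. The Mayer--Vietoris sequence therefore gives exact sequences
\begin{gather}
H^0(\Sigma_1)\oplus H^0(\Sigma_2)\too H^0(C)\too0,\label{eq:H0}\\
0\too H^1(\Sigma)\too H^1(\Sigma_1)\oplus H^1(\Sigma_2)\too H^1(C)\too0.\label{eq:H1}
\end{gather}

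Let $\cP$ be the homotopy fibre product. The map $(\sss,\ttt)$ of $\A^k$ is a submersion onto the diagonal, and $\Sigma$ is connected. Hence an object of $\cP$ is a single point $y\in Y$ with an element of $H^1(C)\otimes\A_y$. Transversality at this object is the exactness of \eqref{eq:H0} tensored with $T_yY$.

By definition, $\cP$ is the action groupoid of $(H^1(\Sigma_1)\oplus H^1(\Sigma_2))\otimes\A$, acting on $H^1(C)\otimes\A$ by translation through \eqref{eq:H1}. This sequence splits because $H^1(C)$ is free. A splitting identifies $\cP$ with the pullback of $\A_\Sigma$ along $H^1(C)\otimes\A\to Y$. Along the zero section, the boundary maps are those of $\A_\Sigma$, and the $2$-form vanishes because $\uuu^*\omega=0$. Now apply Lemma \ref{lem:section} with $\varphi=\Id$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}
Let $h:\A\to\G$ be a symplectic Morita equivalence with $\A$ abelian and symplectic. By Proposition \ref{prop:glue}, the two sides of each axiom for $\A_\mu,\A_\eta,\A_\delta,\A_\epsilon$ equal the same $\A_\Sigma$. So $\A$ is a commutative Frobenius object. By Lemma \ref{lem:morita}, $h$ is an isomorphism. Hence $\G$ is a commutative Frobenius object with
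\[
\G_\mu=h\,\A_\mu(h^{-1}\otimes h^{-1}),\qquad\G_\eta=h\,\A_\eta,\qquad\G_\delta=(h\otimes h)\A_\delta\,h^{-1},\qquad\G_\epsilon=\A_\epsilon\,h^{-1}.
\]
These composites are transverse, as the legs of $h$ are submersions on objects. They are therefore the homotopy fibre products that define the structure morphisms in \cite[Subsection 4.3]{CM}.\qed

\section{Affinization via torsors}\label{sec:aff}

This section proves Main Theorem \ref{main2}. We construct a smooth symplectic variety for each cobordism, glue these varieties, and pass to global functions at the end. For $T^*G$, the varieties are those of \cite{GK,Bie}, and our gluing map extends the one that Bielawski uses for a single circle \cite[Section 2]{Bie}. For groupoids with a slice, their affinizations appear in \cite[Remark 5.13]{CM}.

\subsection{Preliminaries}
We now work algebraically over $\C$. As in \cite{CM2}, varieties need not be irreducible. An action of a symplectic groupoid $(\K,\omega)$ on a Poisson scheme $W$ is \emph{Hamiltonian} if its graph is coisotropic in $\K\times W\times W^-$.

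We denote the pullback of a form along a map by substituting the map into it. Thus multiplicativity reads $\omega(gh)=\omega(g)+\omega(h)$. Let $W$ be a smooth $\K$-variety with moment map $J$. Call a closed $2$-form $\Omega$ on $W$ \emph{compatible} if $\Omega(g\cdot p)=\omega(g)+\Omega(p)$. Evaluating this identity at a unit, on the tangent vectors $(\xi,0)$ and $(\uuu_*J_*v,v)$, gives
\begin{equation}\label{eq:moment}
i_{\xi_W}\Omega=J^*\sigma(\xi),\qquad\xi\in A_\K,
\end{equation}
where $\xi_W$ is the infinitesimal action. If $\Omega$ is compatible and symplectic, then the graph is isotropic of half dimension, so the action is Hamiltonian.

In this situation, set $\ol W\coloneqq\Spec\C[W]$ and suppose that $\K$ is affine. Flat base change gives
\[
\C[\K\times_{\K^0}W]=\C[\K\times_{\K^0}\ol W]\quad\text{and}\quad\C[\K\times W\times W]=\C[\K\times\ol W\times\ol W].
\]
Hence the action extends to $\ol W$, and the two graphs have the same ideal of global functions. So $\ol W$ is an affine Hamiltonian $\K$-scheme.

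The \emph{affinization} of a correspondence $\cL$ from $\G_1$ to $\G_2$ is defined in \cite[Theorem 5.6]{CM} as
\begin{equation}\label{eq:aff}
\Spec\C[\G_1\times_{\G_1^0}\cL^0\times_{\G_2^0}\G_2]^{\cL}.
\end{equation}
Here $\cL$ acts on $\G_1$ from the right and on $\G_2$ from the left, and the bracket is induced by the $\cL$-invariant form $\omega_1+\gamma+\omega_2$.

\subsection{The open varieties}
Let $\A\xleftarrow{\varphi}(\cH,\gamma)\xrightarrow{\psi}\G$ be the given abelianization over $U$, with $\A$ based on $Y$. Its bibundle is
\[
E\coloneqq(\G\times_X\cH^0\times_Y\A)/\cH,\qquad h\cdot(g,\sss(h),a)=(g\psi(h)^{-1},\ttt(h),\varphi(h)+a).
\]
As for any Morita equivalence, $E$ is an $\A$-torsor over $U$ and a principal $\G$-bundle over $Y$. Thus there is a smooth surjection $U\to Y$ whose fibres are the orbits. The isotropy group of a point over $y$ acts on its fibre in $E$ through an isomorphism with $\A_y$. The morphism $\A\to Y$ is affine, since over $\cH^0$ it becomes a pullback of the isotropy bundle of $\G$. All the $\A$-torsors below are therefore varieties, by descent.

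By \eqref{eq:iso}, the closed form $\omega_\G-\gamma+\omega_\A$ descends to a form $\Omega_E$ on $E$, compatible with $\G$ and $\A$. Let $E^-$ be $E$ with the opposite form and the inverse $\A$-action. Its form is compatible with $\G^-$ and $\A$. For $m,n\geq0$, consider the sum of torsors
\[
W_{m,n}\coloneqq\big(E^{*m}*(E^-)^{*n}*\A\big)/\A^{*(m+n)},\qquad(a_i)\cdot\big((e_i),a\big)=\Big((a_i\cdot e_i),\,a-\sum a_i\Big).
\]
It is an $\A$-torsor over $U^{*(m+n)}$. The sum of the forms on the factors descends to a form $\Omega$ on $W_{m,n}$, because the action changes it by $\sum\omega_\A(a_i)-\omega_\A(\sum a_i)=0$. This form is compatible with $\G^m\times(\G^-)^n$ and with $\A$.

\begin{lemma}
The form $\Omega$ is symplectic.
\end{lemma}

\begin{proof}
Let $v\in\ker\Omega$. By \eqref{eq:moment} and the surjectivity of $\sigma$, the differential of every moment map kills $v$. Hence $v$ is tangent to a fibre of the torsor, so $v=\xi_W$ for some $\xi\in A_\A$. Since $W_{m,n}\to Y$ is a submersion, \eqref{eq:moment} gives $\sigma(\xi)=0$. So $v=0$.
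\end{proof}

For a connected cobordism $\Sigma$ from $m$ circles to $n$ circles, of any genus, set $W_\Sigma\coloneqq W_{m,n}$. For a general cobordism, take the product over its components.

\begin{proposition}\label{prop:open}
Let $\Sigma=\Sigma_2\circ\Sigma_1$ be glued along $k$ circles, and set $Z\coloneqq W_{\Sigma_1}\times_{X^k}W_{\Sigma_2}$. Then $\C[Z]^{\G^k}\cong\C[W_\Sigma]$, compatibly with the brackets and the remaining actions.
\end{proposition}

\begin{proof}
We construct a smooth surjection $q:Z\to W_\Sigma$ whose fibres are the $\G^k$-orbits. This can be done one component at a time, so assume that $\Sigma$ is connected. Form the graph whose vertex set $V$ consists of the components of $\Sigma_1$ and $\Sigma_2$, and whose edges are the glued circles. This graph is connected, so the scheme $Z$ is an $\A^{*V}$-torsor over $U^{*(m+k+n)}$. In particular, it is smooth.

Locally, represent a point of $Z$ so that the two entries belonging to each glued circle are the same element of $E$. Define $q$ by deleting these entries and adding up the $\A$-coordinates. This is well defined, $\G^k$-invariant, and equivariant for the other actions. The deleted entries contribute opposite forms, so $q^*\Omega=(\Omega_1+\Omega_2)|_Z$.

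The map $q$ factors through $Z\to W_\Sigma*U^{*k}$, which is a torsor under $\{(a_v)\in\A^{*V}:\sum a_v=0\}$. So $q$ is smooth and surjective. The groupoid $\G^k$ is transitive on each fibre of $U^{*k}\to Y$. The isotropy group at an edge acts by $a$ at one endpoint and by $-a$ at the other. As the graph is connected, such elements generate all $(a_v)$ with sum zero. The fibres of $q$ are therefore the orbits, and descent gives $\C[Z]^{\G^k}=q^*\C[W_\Sigma]$.

It remains to compare brackets. Since $Z$ is a scheme-theoretic fibre product, \eqref{eq:moment} shows that $TZ$ is the symplectic orthogonal of the $\G^k$-orbit directions. Let $\tilde f$ be a local extension of $q^*f$ to $W_{\Sigma_1}\times W_{\Sigma_2}$. Then $d\tilde f$ kills the orbit directions, so the Hamiltonian vector field of $\tilde f$ is tangent to $Z$. It projects to that of $f$, because $q^*\Omega=(\Omega_1+\Omega_2)|_Z$. Hence $\{\tilde f_1,\tilde f_2\}|_Z=q^*\{f_1,f_2\}$.
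\end{proof}

\subsection{Proof of Main Theorem \ref{main2}}
Set $F(\Sigma)\coloneqq\ol W_\Sigma$.

(i) Let $\Sigma$ be a pair of pants or a disc. The corresponding structure morphism of $\G|_U$ is the homotopy fibre product $\cL$ of $\A_\Sigma$ with $m+n$ copies of $\cH$. Negate the incoming $\A$-coordinates and invert the outgoing $\G$-coordinates. The variety in \eqref{eq:aff} then becomes $(\G\times_X\cH^0\times_Y\A)^{*(m+n)}$, with the form $\pm(\omega_\G-\gamma+\omega_\A)$ on the incoming and outgoing factors, respectively. Dividing by the copies of $\cH$ gives $E^{*m}*(E^-)^{*n}$, and dividing further by $\A_\Sigma$ gives $W_\Sigma$. So \eqref{eq:aff} is $F(\Sigma)$.

The map $[g\cdot e,e,0]\mapsto g$ is an equivariant symplectomorphism $W_{1,1}\to\G|_U$. The complement of $\G|_U=\sss^{-1}(U)$ has codimension at least two in the smooth affine variety $\G$. Hence $\ol W_{1,1}=\G$ by Hartogs' theorem. This handles the cylinder and the twist. Finally, $\C[W\times W']=\C[W]\otimes\C[W']$.

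(ii) A closed component of $\Sigma_1$ or $\Sigma_2$ contributes the same factor to both sides, so assume that there is none. For $m+n>0$, the morphism $W_{m,n}\to U^{m+n}$ is affine, being an $\A$-torsor over a closed subvariety. Hence $F(\Sigma_i)_U=W_{\Sigma_i}$, and the gluing law is Proposition \ref{prop:open}. By this law and (i), the schemes $F(\Sigma)$ inherit the axioms of a symmetric monoidal category from $\Cob$.

(iii) Gluing on a copy of $\G$ changes nothing, since $(M\times_X\G)/\G=M$ for every $\G$-scheme $M$. After cylinders are removed, each remaining composite in the axioms glues a pair of pants $\Sigma_1$ to a connected surface $\Sigma_2$ along one circle. The map $\ol W_{\Sigma_1}\to X$ is flat by hypothesis, as $W_{1,2}$ and $W_{2,1}$ differ only in the sign of the form. The map $W_{\Sigma_2}\to X$ is smooth. Two applications of flat base change give
\[
\C[\ol W_{\Sigma_1}\times_X\ol W_{\Sigma_2}]=\C[\ol W_{\Sigma_1}\times_XW_{\Sigma_2}]=\C[W_{\Sigma_1}\times_XW_{\Sigma_2}].
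\]
So $\circ$ and $\circ_U$ agree on all of these composites, and (ii) applies.\qed

\section{A counterexample involving twisted cotangent bundles}\label{sec:counter}

We now prove Main Theorem \ref{main3}. We construct a groupoid for which one bracketing of the triple product has a point with non-trivial stabilizer, while the corresponding part of the other bracketing has none. The base of this groupoid has four components. A change of presentation then makes it irreducible.

\subsection{Twisted cotangent bundles}
Let $Y\coloneqq\{(x,y,z)\in\C^3:z^2\neq1,2,3\}$ and $Y^\circ\coloneqq Y\setminus\{x=y=0\}$. Take $\A\coloneqq T^*Y$, with fibrewise addition. Given $f\in\C[z]$, glue the cotangent bundles of $\{x\neq0\}$ and $\{y\neq0\}$ by identifying a covector $p$ in the first with
\[
p'=p+d\big(f/(xy)\big)
\]
in the second. The result is an $\A$-torsor $T_f$ over $Y^\circ$, and the canonical symplectic forms glue. Addition of covectors defines maps $T_f*T_g\to T_{f+g}$, under which the symplectic form pulls back to the sum of the two forms. Hartogs' theorem gives $\ol T_0=T^*Y$. Part (i) below is an instance of a well-known property of additive torsors over the punctured plane; see \cite{DF}.

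\begin{lemma}\label{lem:twist}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ has no zero on $Y$, then $T_f$ is affine.
\item Each of $\ol T_{z^2}$ and $\ol T_{-z^2}$ has a point over $0\in Y$ that is fixed by $\C\,dz\subseteq T_0^*Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $dx$-components satisfy $p_x'=p_x-f/(x^2y)$. So $\alpha\coloneqq x^2p_x$ and $\beta\coloneqq yp_x'$ are regular on $T_f$. They exhibit $T_f$ as a bundle of affine planes over the affine variety $\{y\alpha-x^2\beta=f\}\subseteq Y\times\C^2$.

(ii) Let $Q$ be the set of $(x,y,a,b)\in\C^4$ with $(x,y,xa+yb)\in Y$. At the point with $z=xa+yb$, the covectors
\[
p=\Big(\frac{2ab}{x}+\frac{yb^2}{x^2}\Big)dx+\frac{b^2}{x}\,dy-\frac{2b}{x}\,dz,\qquad
p'=-\frac{a^2}{y}\,dx-\Big(\frac{2ab}{y}+\frac{xa^2}{y^2}\Big)dy+\frac{2a}{y}\,dz
\]
satisfy $p'-p=d(z^2/(xy))$. They define a morphism $Q\setminus\{x=y=0\}\to T_{z^2}$, which extends to $r:Q\to\ol T_{z^2}$ by Hartogs' theorem. For $x\neq0$ and $t\in\C$, the formula for $p$ gives
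\[
r(x,0,0,tx)=(t^2x\,dy-2t\,dz)\cdot r(x,0,0,0).
\]
Both sides are morphisms in $x$, so the identity persists at $x=0$. Hence $\C\,dz$ fixes $r(0)$. Negating covectors gives the statement for $-z^2$.
\end{proof}

\subsection{The groupoid}\label{sub:groupoid}
Let $I\coloneqq\{0,\,1,\,-1,\,2-z^2\}\subseteq\C[z]$. The difference of two distinct elements of $I$ has no zero on $Y$. Let $X\coloneqq\bigsqcup_{f\in I}Y_f$ consist of four copies of $Y$, and let the arrows from $Y_g$ to $Y_f$ be
\[
\G_{f,g}\coloneqq\ol T_{f-g}=\begin{cases}T^*Y&\text{if }f=g,\\ T_{f-g}&\text{if }f\neq g.\end{cases}
\]
By Lemma \ref{lem:twist}(i), addition of covectors makes $\G\tto X$ an affine symplectic groupoid. The open set $U\coloneqq Y_0\sqcup\bigsqcup_{f\neq0}Y_f^\circ$ has a complement of codimension two, and $Y_0$ is an admissible Hartogs slice. The abelianization is $\G_{0,0}=\A$, with bibundle $E=\bigsqcup_f\G_{f,0}$. By Main Theorem \ref{main2}(i), the affinized product is $\mu=\ol W_{2,1}$. Its component with inputs in $Y_f,Y_g$ and output in $Y_h$ is $\ol T_{f+g-h}$.

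Form $\mu\circ(\mu\otimes\Id)$ and $\mu\circ(\Id\otimes\mu)$ using \eqref{eq:old}, and write $\sll\,\G$ for the spectrum of the invariants. Their parts with inputs in $Y_1,Y_1,Y_{-1}$ and output in $Y_1$ are, respectively,
\[
L=\Big(\bigsqcup_{h\in I}\ol T_{2-h}*\ol T_{h-2}\Big)\sll\,\G\qquad\text{and}\qquad R=\Big(\bigsqcup_{h\in I}\ol T_{-h}*\ol T_h\Big)\sll\,\G.
\]
In both cases, the output groupoid $\G_{1,1}=T^*Y$ acts by translating the second factor.

By Lemma \ref{lem:twist}(ii), the term $h=2-z^2$ on the left has a point over $0$ fixed by $\C\,dz$. Its image in $L$ is also fixed. On the right, the multiplication maps $\ol T_{-h}*\ol T_h=\G_{0,h}*\G_{h,0}\to\G_{0,0}$ are $\G$-invariant. They induce a morphism $R\to T^*Y$ that commutes with translations. Hence no point of $R$ over $0$ is fixed by $\C\,dz$. The two composites are therefore not equivariantly isomorphic, and $\mu$ is not associative.

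The Frobenius relation fails too. With all inputs and outputs in $Y_1$, the composites $\delta\circ\mu$ and $(\Id\otimes\mu)\circ(\delta\otimes\Id)$ are again $L$ and $R$.

\subsection{An irreducible base}
The stack $\fX\coloneqq[X/\G]$ has affine diagonal and contains $B\A=[U/\G]$ as an open substack. The argument above did not use Poisson brackets. Without them, the product and its composites are obtained from $B(\A*\A)\to\fX^3$ by taking direct images and tensor products of quasi-coherent algebras on powers of $\fX$. They depend only on $\fX$ and $Y_0\to\fX$. It therefore suffices to present $\fX$ by an affine symplectic groupoid with irreducible base, in which $Y_0$ remains an admissible Hartogs slice.

Write $I=\{f_0,f_1,f_2,f_3\}$ with $f_0=0$. Choose $\Phi\in\C[z,v]$ with $\Phi\equiv f_i+(v-i)^2$ modulo $(v-i)^3$ for $i=0,\dots,3$. Then $\partial_v\Phi=u\prod_i(v-i)$, where $u\in\C[z,v]$ is a non-zero constant on each line $v=i$. Set
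\[
X'\coloneqq\{(x,y,z,v,a,b)\in Y\times\C^3:xa+yb=\partial_v\Phi,\ u\neq0\}.
\]
This variety is affine and irreducible. It is smooth over $Y$, since $x$, $y$, and $\partial_v^2\Phi$ have no common zero on it. The locus $D\coloneqq\{x=y=0\}$ has codimension two and is the disjoint union of the four sets $D_i\coloneqq D\cap\{v=i\}$.

Glue the cotangent bundles of $\{xu\neq0\}$ and $\{yu\neq0\}$ in $Y\times\C$ by $d(\Phi/(xy))$, obtaining a symplectic variety $E'$. The functions $a=yp_v'$ and $b=-xp_v$ make $E'$ an $\A$-torsor over $X'\setminus D$. This defines a morphism $X'\setminus D\to B\A\subseteq\fX$.

On the neighbourhood $N_i\coloneqq\{\partial_v\Phi/(v-i)\neq0\}$ of $D_i$, we have $v-i\in(x,y)$. So $\Phi-f_i$ and its $z$-derivative lie in $(x,y)^2$ there. Each of the $dx$-, $dy$-, and $dz$-components of $d((\Phi-f_i)/(xy))$ is then the sum of a function regular where $x\neq0$ and a function regular where $y\neq0$. Thus $E'$ is isomorphic to the pullback of $T_{f_i}$ over $N_i\setminus D$. Our morphism therefore extends to $X'\to\fX$, given on $N_i$ by projection to $Y_{f_i}$. It is surjective, and it is smooth because $X'\to Y$ is smooth.

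It follows that $\G'\coloneqq X'\times_\fX X'$ is an affine algebraic Lie groupoid presenting $\fX$. Over $X'\setminus D$, it is the symplectic quotient $(E'*E'^-)/\A$, whose form is multiplicative. This form extends to $\G'$ by Hartogs' theorem. It remains non-degenerate, since its top power could only vanish along a divisor. So $\G'$ is an affine symplectic groupoid. Finally, $\{v=a=b=0\}\subseteq N_0$ is a closed copy of $Y$ that maps to $\fX$ as $Y_0$ does. It is an admissible Hartogs slice for the open set $X'\setminus(D_1\cup D_2\cup D_3)$. This proves Main Theorem \ref{main3}.\qed

\begin{remark}
The gap in \cite{CM} lies in the proof of Proposition 5.7(ii), which identifies an iterated affine quotient with a quotient taken in one step. This requires invariants to commute with a base change that need not be flat.

For the same reason, \eqref{eq:old} is not associative on arbitrary Hamiltonian schemes. Give $\C[p,q,z]$ the bracket with $\{p,q\}=1$ and $z$ central. The functions $z$ and $zp$ are moment maps for commuting actions of $T^*\C$, and composing with a point on either side is reduction at level zero. Reducing first by $z$ and then by $zp$ gives $\C[p,q]$. The other order gives $\C+p\,\C[p,q]$, which is not finitely generated. This is why Main Theorem \ref{main2} is stated as a gluing law for the schemes $F(\Sigma)$, and does not refer to a category of all affine Hamiltonian schemes.
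\end{remark}

\begin{thebibliography}{99}

\bibitem{Ara} T.~Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem{BM} A.~B\u{a}libanu and M.~Mayrand, \emph{Reduction along strong Dirac maps}, arXiv:2210.07200.

\bibitem{Bie} R.~Bielawski, \emph{On the Moore--Tachikawa varieties}, arXiv:2104.05555.

\bibitem{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Ring objects in the equivariant derived Satake category arising from Coulomb branches}, Adv. Theor. Math. Phys. \textbf{23} (2019), 253--344.

\bibitem{Cal} D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. \textbf{643} (2015), 1--23.

\bibitem{CM} P.~Crooks and M.~Mayrand, \emph{The Moore--Tachikawa conjecture via shifted symplectic geometry}, arXiv:2409.03532.

\bibitem{CM2} P.~Crooks and M.~Mayrand, \emph{Scheme-theoretic coisotropic reduction}, arXiv:2408.11932.

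\bibitem{DF} A.~Dubouloz and D.~R.~Finston, \emph{On exotic affine $3$-spheres}, J. Algebraic Geom. \textbf{23} (2014), 445--469.

\bibitem{GK} V.~Ginzburg and D.~Kazhdan, unpublished manuscript on the symplectic varieties arising in Sicilian theories.

\bibitem{Kock} J.~Kock, \emph{Frobenius algebras and 2D topological quantum field theories}, London Math. Soc. Student Texts 59, Cambridge University Press, 2004.

\bibitem{May} M.~Mayrand, \emph{Shifted coisotropic structures for differentiable stacks}, arXiv:2312.09214.

\bibitem{MT} G.~W.~Moore and Y.~Tachikawa, \emph{On 2d TQFTs whose values are holomorphic symplectic varieties}, Proc. Sympos. Pure Math. \textbf{85} (2012), 191--207.

\bibitem{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e, and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES \textbf{117} (2013), 271--328.

\bibitem{Xu} P.~Xu, \emph{Momentum maps and Morita equivalence}, J. Differential Geom. \textbf{67} (2004), 289--333.

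\end{thebibliography}

\end{document}
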